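\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[1]{wide}
\setlist[enumerate]{label=\rm{(\arabic*)}}
\usepackage[colorlinks, linktocpage, citecolor = blue, linkcolor = blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{mainprop}[maintheorem]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\k}{\mathrm{k}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\id}{\mathrm{id}}

\title[A short proof that $\SAut(\A^2)$ is topologically simple]{A short proof of the topological simplicity of the special automorphism group of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
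\begin{abstract}
We give a short proof of a theorem of Blanc: over an infinite field $\mathrm{k}$ and for $n\ge 2$, a non-trivial closed normal subgroup of $\mathrm{SAut}_{\mathrm{k}}(\mathbb{A}^n)$ contains every tame automorphism of Jacobian~$1$, and is therefore the whole group when $n=2$. Each elementary automorphism is obtained directly as a limit of commutators, by one calculation that is the same in all characteristics.

This calculation also yields all automorphisms of Jacobian $1$ that fix a variable.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\k$ be an infinite field. The polynomial automorphisms of $\A^n$ with Jacobian $1$ form a group $\SAut_\k(\A^n)$, which is an \emph{ind-group} and as such carries a Zariski topology (the definitions are recalled in Section~\ref{Sec:Notation}). As an abstract group, $\SAut_\k(\A^2)$ is not simple \cite{Danilov,FurterLamy}. Shafarevich stated that, in characteristic $0$, the ind-group $\SAut_\k(\A^n)$ is simple \cite[Theorem~5]{Sha81}, but his argument rests on a Lie correspondence that fails for ind-groups \cite{FurterKraft}. Blanc settled the case of the plane in 2024, with the following result.

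\begin{maintheorem}[{\cite[Theorem 1]{Blanc}}]\label{Thm:Main}
Let $\k$ be an infinite field and let $n\ge 1$, with $\mathrm{char}(\k)=0$ if $n=1$. Every closed normal subgroup $N\neq\{\id\}$ of $\SAut_\k(\A^n)$ contains all tame automorphisms of Jacobian $1$. Consequently, the only closed normal subgroups of $\SAut_\k(\A^2)$ are $\{\id\}$ and $\SAut_\k(\A^2)$.
\end{maintheorem}

The restriction for $n=1$ does not appear in \cite{Blanc}, but it is necessary (Example~\ref{Ex:Line}).

The proof in \cite{Blanc}, which is the only one we know of, has four steps. One first computes the centraliser of the translations, to get a non-constant family of commutators through the identity. An extremal slope in the expansion of this family is then used to degenerate it to a non-trivial translation. Two theorems of Lewis \cite[Theorems~6 and~9]{Lewis} provide the last two steps: from translations to $\SL_n(\k)$, with a separate argument in characteristic $2$, and from $\SL_n(\k)$ to the elementary automorphisms
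\[e_s=(x_1,\ldots,x_{n-1},x_n+s),\qquad s\in\k[x_1,\ldots,x_{n-1}].\]
We replace these four steps with a single degeneration, whose limit is any prescribed~$e_s$.

\begin{mainprop}\label{Prop:Limit}
Let $\k$ be an infinite field, let $n\ge 2$ and let $f=(f_1,\ldots,f_n)\in\SAut_\k(\A^n)$ satisfy $f_1\neq x_1$. For each $s\in \k[x_1,\ldots,x_{n-1}]$, there is a family $h\in\SAut_{\k[t]}(\A^n)$ such that:
\begin{enumerate}
\item\label{Limit1} for each $t_0\in\k^*$, the element $h(t_0)$ is the product of a conjugate of $f^{-1}$ and a conjugate of $f$ in $\SAut_\k(\A^n)$;
\item\label{Limit2} $h(0)=e_s$.
\end{enumerate}
\end{mainprop}

Theorem~\ref{Thm:Main} follows, since elementary automorphisms generate the tame automorphisms of Jacobian $1$. The only result that we quote is the Jung--van der Kulk theorem, which is needed, as in \cite{Blanc}, for the last sentence of the statement. The theorems of Lewis, which also hold for subgroups that are not closed, are neither used nor reproved.

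The idea is to imitate a cut-off function. After a conjugation by an affine map depending on $t$, the automorphism $f$ becomes an automorphism $F$ that sends the ball $B=\k[[t]]^n\subseteq \k((t))^n$ far from itself. A polynomial $\chi$ of degree $1$ in $x_1$ is then congruent, modulo $t$, to $1$ on $B$ and to $0$ on $F(B)$. For large $m$, the automorphism $u=e_{\chi^ms}$ is close to $e_s$ on $B$ and very close to the identity on $F(B)$. In the commutator $u\circ(F^{-1}\circ u^{-1}\circ F)$, only the first factor survives at $t=0$.

Several ingredients have earlier sources. Taking the commutator with an element whose support is displaced is the classical method of Higman and Epstein for groups of permutations and homeomorphisms \cite{Higman,Epstein}. Multiplying an additive group action by an invariant function is the technique of \emph{replicas} of \cite{AFKKZ}, and the proof of \cite[Lemma~4.7]{Blanc}, which concerns the whole group $\Aut_\k(\A^n)$, uses a commutator with an elementary map having prescribed derivatives at two points. Clearing denominators by making a parameter highly divisible is familiar from Quillen's patching argument \cite{Quillen}. Finally, conjugating commutators by translations that go to infinity is the key idea of \cite{Blanc}. What we add is the cut-off $\chi^m$, which lets one choose the limit in advance.

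The same calculation goes beyond tame automorphisms:

\begin{mainprop}\label{Prop:Variable}
Let $\k$ be an infinite field and let $n\ge 2$. Every closed normal subgroup $N\neq\{\id\}$ of $\SAut_\k(\A^n)$ contains all elements of $\SAut_\k(\A^n)$ of the form $(x_1,g_2,\ldots,g_n)$.
\end{mainprop}

Up to the order of the variables, this includes the Nagata automorphism, for which the result was known (see \cite{MaubachPoloni} and \cite[Example~3.8]{Blanc}). Proposition~\ref{Prop:Variable} plays no role in the proof of Theorem~\ref{Thm:Main}. We do not decide whether $\SAut_\k(\A^n)$ is topologically simple for $n\ge 3$.

\section{Notation and standard facts}\label{Sec:Notation}
We write $x=(x_1,\ldots,x_n)$. For an integral domain $R$, the group $\Aut_R(\A^n)$ consists of the tuples $f=(f_1,\ldots,f_n)\in R[x]^n$ that are invertible for composition, and $\SAut_R(\A^n)$ is the subgroup defined by $\det(\partial f_i/\partial x_j)=1$. For $P\in R[x]$, we abbreviate $P(f_1,\ldots,f_n)$ to $P(f)$. For $s\in R[x_1,\ldots,x_{n-1}]$, we set
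\[e_s=(x_1,\ldots,x_{n-1},x_n+s)\in\SAut_R(\A^n),\]
so that $e_s^{-1}=e_{-s}$. If $h$ is an automorphism over $\k[t]$ or $\k[t,t^{-1}]$, then $h(t_0)$ denotes its specialisation at $t=t_0$, where $t_0\in\k$ or $t_0\in\k^*$ respectively. Specialisation is a group homomorphism.

A subset $N\subseteq\SAut_\k(\A^n)$ is \emph{closed} if, for each $d$, its elements of degree at most $d$ are cut out, among those of $\SAut_\k(\A^n)$, by polynomial equations in the coefficients. When $\k$ is infinite, a closed subset has the following property:
\begin{equation}\label{Star}\tag{$\star$}
\text{if $h\in\SAut_{\k[t]}(\A^n)$ and $h(t_0)\in N$ for all $t_0\in\k^*$, then $h(0)\in N$.}
\end{equation}
Indeed, take for $d$ the degree of $h$ in $x$. Each equation, evaluated on $h$, gives a polynomial in $t$ that vanishes on the infinite set $\k^*$, hence also at $0$. We only use closedness through~\eqref{Star}. As in \cite{Blanc}, the results for $n\ge 2$ thus hold for every topology whose closed subgroups satisfy~\eqref{Star}, such as the coarser Zariski topology studied in \cite{Stampfli} or the topology given by a local field.

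An automorphism is \emph{elementary} if it adds to one variable a polynomial in the other variables, and leaves these unchanged. It is \emph{triangular} if its $i$-th component is $a_ix_i+b_i$ for each $i$, with $a_i\in\k^*$ and $b_i\in\k[x_1,\ldots,x_{i-1}]$. It is \emph{tame} if it is a product of linear and triangular automorphisms. The Jung--van der Kulk theorem \cite{Jung,vdK} states that every element of $\Aut_\k(\A^2)$ is tame, for every field $\k$. The next fact is well known.

\begin{lemma}\label{Lem:Generators}
Every tame element of $\SAut_\k(\A^n)$ is a product of elementary automorphisms.
\end{lemma}
\begin{proof}
The group $E$ generated by the elementary automorphisms is normalised by the diagonal group $D\subseteq\GL_n(\k)$, so $ED$ is a group. Gaussian elimination gives $\SL_n(\k)\subseteq E$, whence $\GL_n(\k)\subseteq ED$. Triangular automorphisms lie in $ED$, as one sees by changing the variables one at a time, from the last to the first. A tame automorphism is thus equal to $e\circ\delta$ with $e\in E$ and $\delta\in D$. If its Jacobian is $1$, then $\delta\in\SL_n(\k)\subseteq E$.
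\end{proof}

\section{Families of commutators}
\subsection{Degeneration to an elementary automorphism}

\begin{proof}[Proof of Proposition~\ref{Prop:Limit}]
Let $d\ge 0$ be the degree of the non-zero polynomial $w=f_1-x_1$, and let $w_d$ be its homogeneous part of degree $d$. Since $\k$ is infinite, there is $p\in\k^n$ with $c=w_d(p)\neq 0$. We define two elements of $\SAut_{\k[t,t^{-1}]}(\A^n)$ by
\[\alpha=(tx_1,t^{-1}x_2,x_3,\ldots,x_n)+t^{-2}p,\qquad F=\alpha^{-1}\circ f\circ\alpha.\]
The first component of $F$ is $F_1=x_1+t^{-1}w(\alpha)$. As $t^2\alpha\in p+t\k[t,x]^n$, we have $t^{2d}w(\alpha)\in c+t\k[t,x]$, and so $t^{2d+1}F_1\in c+t\k[t,x]$. The polynomial
\[\chi=1-c^{-1}t^{2d+1}x_1\in\k[t,x_1]\]
is therefore equal to $1$ at $t=0$, and satisfies
\begin{equation}\label{Eq:Cutoff}
\chi(F)=tr\qquad\text{for some } r\in\k[t,x].
\end{equation}

Let $z$ be a new parameter. The automorphism $F^{-1}\circ e_{zs}\circ F$ has coefficients in $\k[t,t^{-1},z]$ and is the identity at $z=0$. Hence there are an integer $m\ge 1$ and $Q\in\k[t,z,x]^n$ such that
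\begin{equation}\label{Eq:Pole}
F^{-1}\circ e_{zs}\circ F=x+\frac{z}{t^{m-1}}\,Q(t,z,x).
\end{equation}
As $\chi$ does not involve $x_n$, we may define
\[u=e_{\chi^ms}\in\SAut_{\k[t]}(\A^n),\qquad v=F^{-1}\circ u\circ F.\]
Note that $u(0)=e_s$. The tuple $u\circ F=(F_1,\ldots,F_{n-1},F_n+\chi(F)^ms(F))$ is obtained from $e_{zs}\circ F$ by substituting $\chi(F)^m$ for $z$. So \eqref{Eq:Cutoff} and~\eqref{Eq:Pole} give
\begin{equation}\label{Eq:Limit}
v=x+t\,r^m\,Q(t,t^mr^m,x).
\end{equation}
Substituting $-\chi(F)^m$ instead shows that $v^{-1}$ also has its coefficients in $\k[t]$. Thus $v\in\SAut_{\k[t]}(\A^n)$, and $v(0)=\id$. The family
\[h=u\circ v^{-1}=(u\circ F^{-1}\circ u^{-1})\circ F\in\SAut_{\k[t]}(\A^n)\]
satisfies \ref{Limit1}, because $F(t_0)=\alpha(t_0)^{-1}\circ f\circ\alpha(t_0)$ for $t_0\in\k^*$. It satisfies~\ref{Limit2}, because $h(0)=u(0)=e_s$.
\end{proof}

\begin{example}
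For $f=(x_1+1,x_2)$ and $p=(0,0)$, we find $F=(x_1+t^{-1},x_2)$ and $\chi=1-tx_1$. The family is
\[h=\bigl(x_1,\;x_2+(1-tx_1)^ms(x_1)-(-tx_1)^ms(x_1+t^{-1})\bigr),\]
which specialises to $e_s$ at $t=0$ as soon as $m>\deg(s)$.
\end{example}

\subsection{Application to closed normal subgroups}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Suppose that $n\ge 2$. Any two variables can be exchanged, up to a sign, by an element of $\SL_n(\k)$. Conjugating a non-trivial element of $N$ by such a map if necessary, we find $f\in N$ with $f_1\neq x_1$. By Proposition~\ref{Prop:Limit} and~\eqref{Star}, the group $N$ contains every $e_s$. Conjugating by the same maps, we see that it contains every elementary automorphism, and hence every tame automorphism of Jacobian $1$ (Lemma~\ref{Lem:Generators}). For $n=2$, this means that $N=\SAut_\k(\A^2)$, by the Jung--van der Kulk theorem.

If $n=1$, then $\SAut_\k(\A^1)=\{(x_1+a)\mid a\in\k\}$ is the group $(\k,+)$ with its Zariski topology. In characteristic $0$, a non-trivial subgroup is infinite and thus dense.
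\end{proof}

\begin{example}\label{Ex:Line}
If $\k$ is an infinite field of characteristic $\ell>0$, then $\{(x_1+a)\mid a^\ell=a\}$ is a closed normal subgroup of $\SAut_\k(\A^1)$ of order $\ell$. It does not contain all translations, although these are tame.
\end{example}

\subsection{Automorphisms that fix a variable}
The calculation above used only that the family $e_{zs}$ fixes $x_1$ and joins the identity, at $z=0$, to $e_s$, at $z=1$. Other families of this kind are given by the classical Alexander trick (see \cite[Lemma~4.6]{Blanc}), applied over $\k[x_1]$.

\begin{proof}[Proof of Proposition~\ref{Prop:Variable}]
Let $g=(x_1,g_2,\ldots,g_n)\in\SAut_\k(\A^n)$ and write $y=(x_2,\ldots,x_n)$. Deleting from $g$ the terms of degree at least $2$ in $y$ leaves $a=(x_1,My+b)$, where $M\in\SL_{n-1}(\k[x_1])$ and $b\in\k[x_1]^{n-1}$. The ring $\k[x_1]$ being Euclidean, $M$ is a product of elementary matrices, so $a$ is tame and lies in $N$ by Theorem~\ref{Thm:Main}. Replacing $g$ with $a^{-1}\circ g$, we may assume that $g$, and hence $g^{-1}$, is the identity up to terms of degree at least $2$ in $y$. Then
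\[\gamma=(x_1,z^{-1}y)\circ g\circ(x_1,zy)\]
and its inverse have coefficients in $\k[z]$. Moreover, $\gamma$ is equal to $\id$ at $z=0$ and to $g$ at $z=1$.

Choose $f\in N$ with $f_1\neq x_1$, and define $F$, $\chi$, $r$ as in the proof of Proposition~\ref{Prop:Limit}. For $m$ large enough, both $F^{-1}\circ\gamma\circ F$ and its inverse have the form of the right-hand side of~\eqref{Eq:Pole}. Since $\gamma$ fixes $x_1$, we can view it as an element of $\SAut_{\k[x_1,z]}(\A^{n-1})$. The $\k[x_1]$-algebra homomorphism $\k[x_1,z]\to\k[x_1,t]$, $z\mapsto\chi^m$, sends it to an element
\[u\in\SAut_{\k[x_1,t]}(\A^{n-1})\subseteq\SAut_{\k[t]}(\A^n)\]
with $u(0)=g$. Again, $u^{\pm1}\circ F$ is obtained from $\gamma^{\pm1}\circ F$ by substituting $\chi(F)^m=t^mr^m$ for $z$. As in~\eqref{Eq:Limit}, it follows that $v=F^{-1}\circ u\circ F$ belongs to $\SAut_{\k[t]}(\A^n)$ and that $v(0)=\id$. The family $h=u\circ v^{-1}$ satisfies $h(t_0)\in N$ for all $t_0\in\k^*$, so $g=h(0)\in N$ by~\eqref{Star}.
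\end{proof}

\begin{thebibliography}{AFKKZ13}

\bibitem[AFKKZ13]{AFKKZ}
I.~Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch and M.~Zaidenberg.
\newblock Flexible varieties and automorphism groups.
\newblock {\em Duke Math. J.}, 162(4):767--823, 2013.

\bibitem[Bla24]{Blanc}
J.~Blanc.
\newblock Topological simplicity of the group of automorphisms of the affine plane.
\newblock arXiv:2411.17143, 2024.

\bibitem[Dan74]{Danilov}
V.~I. Danilov.
\newblock Nonsimplicity of the group of unimodular automorphisms of the affine plane.
\newblock {\em Math. Notes}, 15:165--167, 1974.

\bibitem[Eps70]{Epstein}
D.~B.~A. Epstein.
\newblock The simplicity of certain groups of homeomorphisms.
\newblock {\em Compositio Math.}, 22:165--173, 1970.

\bibitem[FK18]{FurterKraft}
J.-P. Furter and H.~Kraft.
\newblock On the geometry of the automorphism groups of affine varieties.
\newblock arXiv:1809.04175, 2018.

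\bibitem[FL10]{FurterLamy}
J.-P. Furter and S.~Lamy.
\newblock Normal subgroup generated by a plane polynomial automorphism.
\newblock {\em Transform. Groups}, 15(3):577--610, 2010.

\bibitem[Hig54]{Higman}
G.~Higman.
\newblock On infinite simple permutation groups.
\newblock {\em Publ. Math. Debrecen}, 3:221--226, 1954.

\bibitem[Jun42]{Jung}
H.~W.~E. Jung.
\newblock {\"U}ber ganze birationale Transformationen der Ebene.
\newblock {\em J. Reine Angew. Math.}, 184:161--174, 1942.

\bibitem[Lew20]{Lewis}
D.~Lewis.
\newblock Normal subgroups generated by a single polynomial automorphism.
\newblock {\em Transform. Groups}, 25(1):177--189, 2020.

\bibitem[MP09]{MaubachPoloni}
S.~Maubach and P.-M. Poloni.
\newblock The Nagata automorphism is shifted linearizable.
\newblock {\em J. Algebra}, 321(3):879--889, 2009.

\bibitem[Qui76]{Quillen}
D.~Quillen.
\newblock Projective modules over polynomial rings.
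\newblock {\em Invent. Math.}, 36:167--171, 1976.

\bibitem[Sha81]{Sha81}
I.~R. Shafarevich.
\newblock On some infinite-dimensional groups. II.
\newblock {\em Izv. Akad. Nauk SSSR, Ser. Mat.}, 45:214--226, 1981.

\bibitem[Sta12]{Stampfli}
I.~Stampfli.
\newblock On the topologies on ind-varieties and related irreducibility questions.
\newblock {\em J. Algebra}, 372:531--541, 2012.

\bibitem[vdK53]{vdK}
W.~van der Kulk.
\newblock On polynomial rings in two variables.
\newblock {\em Nieuw Arch. Wisk. (3)}, 1:33--41, 1953.

\end{thebibliography}

\end{document}
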